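\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\large\bf A short proof of the Andrievskii--Nazarov bound\\
for Lebesgue constants of real Leja points}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a regular compact set $K\subset\R$, let $G(\delta)$ be the maximum of its Green function over the closed $2\delta$-neighborhood of $K$ in the plane. We prove that the Lebesgue constants of every Leja sequence in $K$ satisfy
\[
\Lambda_n\le 2n\,\frac{\diam K}{\delta}\,e^{nG(\delta)},\qquad \delta>0.
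\]
This contains the theorem of Andrievskii and Nazarov, with their exponent $9/8$ lowered to $1$. The same argument gives their theorem on quasi Leja sequences. The proof consists in checking that one explicit quantity does not increase when a node is added.
\end{abstract}

\noindent{\it Key Words:} Leja points, Lebesgue constants, Green function, geometric means.

\noindent{\it AMS classification:} 41A05, 41A10

\section{Introduction}

Let $K$ be an infinite compact subset of $\R$, and let $\|\cdot\|$ denote the uniform norm on $K$. Given points $x_0,x_1,\ldots\in K$, put
\[
p_0=1,\qquad p_j(z)=\prod_{i<j}(z-x_i).
\]
The points form a {\it Leja sequence} if $|p_j(x_j)|=\|p_j\|$ for all $j$. The fundamental polynomials and the {\it Lebesgue constant} of interpolation at $x_0,\ldots,x_{n-1}$ are
\[
L_{k,n}(z)=\frac{p_n(z)}{(z-x_k)\,p_n'(x_k)},\qquad
\Lambda_n=\max_{x\in K}\sum_{k=0}^{n-1}|L_{k,n}(x)|.
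\]
The interpolation error is at most $1+\Lambda_n$ times the error of best approximation, and errors in the data are amplified at most $\Lambda_n$ times. Upper bounds for $\Lambda_n$ therefore give both convergence and stability.

Subexponential growth of $\Lambda_n$ was proved by Taylor and Totik \cite{TT} for a large class of planar sets, and by Totik \cite{T} for all compact sets of positive capacity. On the line, Andrievskii and Nazarov \cite{AN} found an explicit bound, which is polynomial for uniformly perfect sets. Their proof constructs a family of strategies for switching between reference points, counts the switches, and averages over the paths of a diagram. Pouchol \cite{P} recast this average in terms of a random strategy and a telescoping potential, and obtained a better exponent by optimizing the potential.

The aim of this note is a simpler proof of the results of \cite{AN}. From that paper we keep the division into a Separation Lemma and a Key Lemma, the use of two points weighted so that their barycenter is $x_k$, and the rule that a point is replaced only by a substantially closer one. Our monotone quantity plays the part of the potential in \cite{P}. There are two new steps. First, we average the values of the polynomials themselves, so that no strategies, paths or couplings have to be constructed. Second, we work in the variable $1/(z-x_k)$. There the potential can be taken to be a power of the length of an interval, and the main estimate is the inequality between the arithmetic and geometric means.

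\section{Main results}

From now on $K$ is regular: the Green function $g$ of $\overline{\C}\setminus K$ with pole at infinity, extended by zero to $K$, is continuous in $\C$. As in \cite{AN}, we write
\[
G(\delta)=\max\{g(z):z\in\C,\ \dist(z,K)\le2\delta\},\qquad\delta>0.
\]

\begin{theorem}\label{th1}
For every Leja sequence in $K$, every $n\ge1$ and every $\delta>0$,
\[
\Lambda_n\le 2n\,\frac{\diam K}{\delta}\,e^{nG(\delta)}.
\]
\end{theorem}

Since $G(\delta)\to0$ as $\delta\to0$, the growth of $\Lambda_n$ is subexponential. If $G(\delta)=O(\delta^\beta)$ for some $\beta>0$, as happens for uniformly perfect sets (see \cite[Section 2]{AN}), the choice $\delta=n^{-1/\beta}$ gives $\Lambda_n=O(n^{1+1/\beta})$. For a finite union of nondegenerate intervals, this is $O(n^3)$.

Theorem \ref{th1} is the case $\tau=1$ of a result in which the maximization at each step may be inexact.

\begin{definition}[\cite{AN}]
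For $0<\tau\le1$, the points $x_0,\ldots,x_{n-1}\in K$ are {\it $\tau$-quasi Leja} if $|p_j(x_j)|\ge\tau\|p_j\|$ for $0\le j<n$.
\end{definition}

Such points are distinct, because $K$ is infinite. Throughout, we put
\[
\gamma=1+5\log(1/\tau).
\]

\begin{theorem}\label{th2}
For $\tau$-quasi Leja points $x_0,\ldots,x_{n-1}\in K$ and every $\delta>0$,
\[
\Lambda_n\le\frac{2n}{\tau}\,R^{\gamma},\qquad\text{where}\quad
R=\frac{\diam K}{\tau\delta}\,e^{nG(\delta)}.
\]
\end{theorem}

The bound in \cite[Theorems 1 and 2]{AN} is
\[
\Lambda_n\le\frac{2n}{\tau^2}\,R^{9/8+2\lambda^{-1}\log(1/\tau)},
\]
where $\lambda=0.2456\ldots$ solves $e^{e^\lambda}(e^\lambda-1)=1$. We have $2/\lambda>5$, and $R\ge2$ by Lemma \ref{sep} below. Thus Theorem \ref{th2} implies this bound for all $n$, $\delta$ and $\tau$.

For $\tau$ near $1$, the estimates of \cite{P} are sharper than ours, and we do not recover them. There $9/8$ is replaced by a constant $\gamma^\star$, defined as the supremum of a function of two variables and evaluated numerically as about $0.6304$. A localization argument then gives $\Lambda_n=O(n^{1+\gamma^\star})$ for Leja points on finite unions of intervals. Like the proofs in \cite{AN,P}, ours is confined to the real line.

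\section{The idea of the proof of Theorem \ref{th2}}

Place $x_k$ at the origin and use the variable $t=1/z$. Adding a node $x_j=1/w$ multiplies the modulus of the $k$-th fundamental polynomial by $|t-w|/|t|$. Take the geometric mean of this factor over two points $u<0<v$, with weights proportional to $|u|$ and $|v|$. When we pass to the arithmetic mean, the weights cancel the denominators and leave
\[
\frac{|u-w|+|v-w|}{v-u}.
\]
If $w\in[u,v]$, this equals $1$. Otherwise it equals $2r-1\le r^2$, where $r$ is the ratio by which $[u,v]$ must be lengthened to reach $w$. The Leja property allows us to move an endpoint to $w$, since $|p_j|$ is largest at $x_j$. So for $\tau=1$, every loss is paid for by the growth of the squared length of the interval. For $\tau<1$, moving an endpoint has a price, and we move it only when it goes far enough.

The length of the interval is limited by the distance from $x_k$ to the later nodes. This distance is controlled by the following {\it Separation Lemma}, which is \cite[Lemma 1]{AN} with an extra factor $2$.

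\begin{lemma}\label{sep}
Let $x_0,\ldots,x_{n-1}\in K$ be $\tau$-quasi Leja, let $\delta>0$, and put $\Delta=2\tau\delta e^{-nG(\delta)}$. Then $\Delta\le\diam K$, and $|x_j-x_k|\ge\Delta$ for $0\le k<j<n$.
\end{lemma}

The argument sketched above leads to our {\it Key Lemma}.

\begin{lemma}\label{key}
Let $x_0,\ldots,x_{n-1}\in K$ be $\tau$-quasi Leja, and let $0\le k<n$ and $x\in K$. If the points $x_{k+1},\ldots,x_{n-1}$ and $x$ all lie at distance at least $d>0$ from $x_k$, then
\[
|L_{k,n}(x)|\le\frac2\tau\left(\frac{2|x-x_k|}{d}\right)^{\gamma}.
\]
\end{lemma}

To deduce Theorem \ref{th2}, let $x\in K\setminus\{x_k\}$. By Lemma \ref{sep}, we may take $d=\min(\Delta,|x-x_k|)$ in Lemma \ref{key}, and then
\[
\frac{2|x-x_k|}{d}=2\max\left(1,\frac{|x-x_k|}{\Delta}\right)\le\frac{2\diam K}{\Delta}=R.
\]
Hence $|L_{k,n}(x)|\le2\tau^{-1}R^\gamma$. This also holds at $x=x_k$, where the left side is $1$. Summing over $k$ gives the theorem.

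\section{Proof of the Separation Lemma}

We use the classical Bernstein--Walsh inequality \cite[Theorem 5.5.7]{R}: every polynomial $p$ of degree at most $n$ satisfies $|p(z)|\le\|p\|e^{ng(z)}$ in $\C$. If such a polynomial vanishes at $\zeta\in K$, then
\begin{equation}\label{schwarz}
|p(x)|\le\frac{e^{nG(\delta)}}{2\delta}\,\|p\|\,|x-\zeta|,\qquad x\in K.
\end{equation}
This is obvious for $|x-\zeta|\ge2\delta$. For $|x-\zeta|<2\delta$, apply the maximum principle to $p(z)/(z-\zeta)$ in the disk $|z-\zeta|\le2\delta$, on whose boundary $|p|\le\|p\|e^{nG(\delta)}$.

With $p=p_j$, $\zeta=x_k$ and $x=x_j$, the left side of \eqref{schwarz} is at least $\tau\|p\|$, so $|x_j-x_k|\ge\Delta$. With $p(z)=z-\zeta$ and any $x\ne\zeta$, we get $2\delta e^{-nG(\delta)}\le\|p\|\le\diam K$, so $\Delta\le\diam K$. \qed

\section{Proof of the Key Lemma}

Translate so that $x_k=0$. Put $w_j=1/x_j$ for $k<j<n$, and let $E\subset[-1/d,1/d]$ consist of these numbers and $1/x$. For $k<j\le n$, define
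\[
F_j(t)=\frac{|p_j(1/t)|}{|p_j'(0)|},\qquad t\in E.
\]
For $t\in E$ and $k<j<n$, we have
\begin{align}
F_{k+1}(t)&\le\frac1{\tau|t|},\label{start}\\
F_j(t)&\le\tau^{-1}F_j(w_j),\label{leja}\\
F_{j+1}(t)&=|1-w_j/t|\,F_j(t).\label{rec}
\end{align}
Indeed, \eqref{start} is the quasi Leja property of $x_k$, because $p_{k+1}(z)=zp_k(z)$, and \eqref{leja} is that of $x_j$. The identity \eqref{rec} follows from $p_{j+1}(z)=(z-x_j)p_j(z)$.

Call an interval $J=[u,v]$ of length $|J|>0$ {\it admissible} if $u\le0\le v$ and $u,v\in E\cup\{0\}$. For $f\ge0$ on $E$, consider the weighted geometric mean
\begin{equation}\label{mean}
\langle f\rangle_J:=f(u)^{|u|/|J|}f(v)^{|v|/|J|}\le\frac{|u|f(u)+|v|f(v)}{|J|}.
\end{equation}
An endpoint equal to $0$ has weight zero, and its factor or summand is always omitted. We claim that
\[
S_j=\max_{J\text{ admissible}}|J|^{1+\gamma}\langle F_j\rangle_J
\]
satisfies $S_{j+1}\le S_j$ for $k<j<n$.

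Fix an admissible $J=[u,v]$ and write $w=w_j$. By symmetry, we may assume that $w>0$. By \eqref{rec},
\[
\langle F_{j+1}\rangle_J=\rho\,\langle F_j\rangle_J,\qquad\text{where}\quad
\rho=\big\langle\,|1-w/t|\,\big\rangle_J .
\]

\medskip\noindent{\bf Case 1:} $w\le\frac54v$. Then $v>0$, and $w/t\le\frac54$ at each nonzero endpoint $t$ of $J$. Since $|1-s|\le e^{-s}$ for $s\le\frac54$ (see the Appendix),
\[
\rho\le\exp\left(-\frac{w}{|J|}\,(\sgn u+\sgn v)\right)\le1.
\]
Hence $|J|^{1+\gamma}\langle F_{j+1}\rangle_J\le|J|^{1+\gamma}\langle F_j\rangle_J\le S_j$.

\medskip\noindent{\bf Case 2:} $w>\frac54v$. The interval $J'=[u,w]$ is admissible, and $r=|J'|/|J|>1$. By \eqref{mean},
\[
\rho\le\frac{(w-u)+(w-v)}{|J|}=2r-1\le r^2.
\]
In $\langle F_j\rangle_J$, the exponent of $F_j(u)$ is at least $|u|/|J'|$. Keep the factor $F_j(u)^{|u|/|J'|}$, and estimate the remaining factors by \eqref{leja}. Their exponents add up to $1-|u|/|J'|=w/|J'|$, so
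\[
\langle F_j\rangle_J\le F_j(u)^{|u|/|J'|}\big(\tau^{-1}F_j(w)\big)^{w/|J'|}
=\tau^{-w/|J'|}\langle F_j\rangle_{J'}.
\]
In the present case $w<5(w-v)$, and therefore
\[
\frac{w}{|J'|}<5\left(1-\frac1r\right)\le5\log r,\qquad
\tau^{-w/|J'|}\le r^{5\log(1/\tau)}=r^{\gamma-1}.
\]
Together these estimates give $\langle F_{j+1}\rangle_J\le r^{1+\gamma}\langle F_j\rangle_{J'}$, that is,
\[
|J|^{1+\gamma}\langle F_{j+1}\rangle_J\le|J'|^{1+\gamma}\langle F_j\rangle_{J'}\le S_j.
\]
The claim is proved.

\medskip
By \eqref{start} and \eqref{mean}, every admissible $J$ satisfies $\langle F_{k+1}\rangle_J\le2/(\tau|J|)$. As $|J|\le2/d$, it follows that $S_{k+1}\le2\tau^{-1}(2/d)^\gamma$. On the other hand, the interval $J$ with endpoints $0$ and $1/x$ has $|J|=1/|x|$ and $\langle F_n\rangle_J=F_n(1/x)=|x|\,|L_{k,n}(x)|$. Consequently,
\[
|x|^{-\gamma}|L_{k,n}(x)|\le S_n\le S_{k+1}\le\frac2\tau\left(\frac2d\right)^{\gamma}.
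\]
This is the assertion of Lemma \ref{key}. \qed

\section{Appendix: An elementary inequality}

We used that $|1-s|\le e^{-s}$ for $s\le\frac54$. For $s\le1$, this is the standard inequality $1-s\le e^{-s}$. For $1<s\le\frac54$, we have $s-1\le\frac14<e^{-5/4}\le e^{-s}$, because $e^5<3^5<4^4$. The last numerical check is borrowed from the Appendix of \cite{AN}.

\begin{thebibliography}{9}

\bibitem{AN} V. Andrievskii and F. Nazarov, A simple upper bound for Lebesgue constants associated with Leja points on the real line, {\it J. Approx. Theory} {\bf 275} (2022), 105699; arXiv:2111.04607.

\bibitem{P} C. Pouchol, Lebesgue constants of Leja sequences: a universal lower bound and improved upper bounds on the real line, preprint (2026), arXiv:2607.01836.

\bibitem{R} T. Ransford, {\it Potential Theory in the Complex Plane}, Cambridge University Press, Cambridge, 1995.

\bibitem{TT} R. Taylor and V. Totik, Lebesgue constants for Leja points, {\it IMA J. Numer. Anal.} {\bf 30} (2010), 462--486.

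\bibitem{T} V. Totik, The Lebesgue constants for Leja points are subexponential, {\it J. Approx. Theory} {\bf 287} (2023), 105863.

\end{thebibliography}

\end{document}
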